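\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\J}{\overline J}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\q}{\underline q}
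\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\SHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Fourier--Mukai for curves on Du Val surfaces]{Fourier--Mukai and autoduality for compactified Jacobians\\ of curves on Du Val surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced projective curve $X$ whose singularities lie on Du Val surfaces need not be planar, or even Gorenstein. It is, however, the coarse space of an orbifold curve $\X$ with planar singularities and local groups in $\SL_2$. To each general polarization on $X$ we attach a fine compactified Jacobian of $\X$. This is a projective local complete intersection with trivial dualizing sheaf, and it maps to Esteves's fine compactified Jacobian of $X$. In characteristic zero, we construct a Cohen--Macaulay Poincar\'e sheaf on the product of any two of these schemes and prove that it is a Fourier--Mukai kernel. For trivial local groups this is the theorem of Melo, Rapagnetta and Viviani. We also show that Du Val singularities are the only quotient surface singularities for which the result holds for all curves.
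\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a smooth projective curve is its own dual, and S.~Mukai \cite{Mu} lifted this duality to an autoequivalence of its derived category. D.~Arinkin \cite{Ar1,Ar2} extended the autoequivalence to integral curves with planar singularities. M.~Melo, A.~Rapagnetta and F.~Viviani \cite[Thm.~A]{MRV3} then proved that any two fine compactified Jacobians of a reduced curve with planar singularities are derived equivalent through a Poincar\'e sheaf.

Later work treats other stability conditions \cite{Vi}, Prym varieties \cite{FHR,Yu}, non-reduced spectral curves \cite{Li} and strictly semistable sheaves \cite{PT,To1,To2,To3}. In all of it the curves have planar singularities.

Our aim is to go beyond planar singularities. The objects of \cite{MRV3} cannot be kept as they are. Line bundles are never dense in the compactified Jacobian of a non-planar integral curve \cite{Re,KK}, so the direct image of the Poincar\'e line bundle, which is the kernel used in \cite{MRV3}, vanishes on a non-empty open set. We modify both the compactified Jacobian and the kernel. Throughout, $k$ is an algebraically closed field of characteristic zero.

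\subsection{Fine compactified Jacobians of orbifold curves}

Call a finite subgroup of $\GL_2(k)$ \emph{small} if it acts freely outside the origin. An \emph{orbifold curve} is a connected proper Deligne--Mumford stack $\X$, with coarse space $\pi:\X\to X$, whose completion at each closed point $x\in X$ has the form
\begin{equation}\label{E:local}
\big[\Spec\big(k[[u,v]]/(f_x)\big)\big/\Gamma_x\big],
\end{equation}
where $\Gamma_x$ is small and $f_x$ is a reduced semi-invariant series. We say that $\X$ is \emph{balanced} if $\Gamma_x\subset \SL_2$ for all $x$.

A reduced curve on a surface with Du Val singularities is the coarse space of a balanced orbifold curve, namely its preimage in the canonical smooth stack of the surface. For example, if $\Gamma_x=\{\pm1\}$, then $f_x=uv(u+v)$ gives the three coordinate axes of $\bA^3$, and $f_x=u^5-v^3$ gives the monomial curve $(t^3,t^4,t^5)$. Neither is Gorenstein. Curves with planar singularities, and the balanced twisted curves of \cite{AV}, are further examples.

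A rank-$1$ torsion-free sheaf on $\X$ is isomorphic, on each chart \eqref{E:local}, to an invariant ideal of finite colength. We call it \emph{untwisted} if the quotient by this ideal is a multiple of the regular representation of $\Gamma_x$, for every $x$. This says that the sheaf has the same local discrete invariants as $\cO_\X$ (Lemma \ref{L:untw}).

Let $\q$ be a general polarization on $X$, and let $\J_X(\q)$ be Esteves's fine moduli scheme of $\q$-stable rank-$1$ torsion-free sheaves of Euler characteristic $|\q|$; see \cite{Es} and \cite[\S2.1]{MRV3}. The \emph{fine compactified Jacobian} $\J_\X(\q)$ parametrizes the untwisted sheaves $F$ on $\X$ with $\pi_*F\in\J_X(\q)$. The map $\J_\X(\q)\to\J_X(\q)$ is projective, and it is an isomorphism over the locus $J_X(\q)$ of line bundles (Proposition \ref{P:proj}). If all the groups $\Gamma_x$ are trivial, then $\J_\X(\q)=\J_X(\q)$.

\subsection{Main results}

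The determinant of cohomology defines a Poincar\'e line bundle $\cP$ whenever one of its two arguments is a line bundle on $X$; see \S\ref{S:linebundle}.

\begin{thmA}
Let $\X$ be a balanced orbifold curve whose coarse space $X$ has arithmetic genus $g$. Let $\q,\q'$ be general polarizations on $X$ with $|\q|=|\q'|=1-g$.
\begin{enumerate}[(i)]
\item $\J_\X(\q)$ is a connected projective local complete intersection of pure dimension $g$, with trivial dualizing sheaf.
\item There is a maximal Cohen--Macaulay sheaf $\Pb$ on $\J_\X(\q)\times\J_\X(\q')$, flat over both factors, whose restrictions to $\J_\X(\q)\times J_X(\q')$ and to $J_X(\q)\times\J_\X(\q')$ are isomorphic to $\cP$.
\item The integral transform
\[
\Phi^{\Pb}:D^b_{\rm qcoh}(\J_\X(\q))\longrightarrow D^b_{\rm qcoh}(\J_\X(\q'))
\]
is an equivalence. Its inverse has kernel $\Pb^\vee[g]$, and it restricts to an equivalence of bounded coherent derived categories.
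\end{enumerate}
\end{thmA}

For trivial local groups, part (iii) is \cite[Thm.~A]{MRV3} in characteristic zero, with the same kernel (Proposition \ref{P:basic}). In general $\J_\X(\q)$ can be non-reduced and $J_X(\q)$ need not be dense in it. Already in genus one every Kodaira fibre occurs (Remark \ref{R:Kodaira}), and there the equivalence goes back to T.~Bridgeland's work on elliptic surfaces \cite{Br}.

Write $J(X)$ for the generalized Jacobian of $X$. The autoduality theorem of \cite{MRV2} extends as well.

\begin{corB}
Under the hypotheses of Theorem A, the map $L\mapsto\cP|_{\J_\X(\q)\times\{L\}}$ is an isomorphism $J(X)\to\Pic^o(\J_\X(\q))$.
\end{corB}

It is natural to ask whether Theorem A holds on all surfaces with quotient singularities. It fails for each of the remaining groups. For an integral curve the polarization plays no role, and we write $\J_\X$.

\begin{thmC}
Let $\Gamma\subset\GL_2(k)$ be a small subgroup that is not contained in $\SL_2$. There is an integral orbifold curve $\X$ with a single stacky point, of group $\Gamma$, such that no $k$-linear exact autoequivalence of $D^b_{\rm coh}(\J_\X)$ sends the skyscraper sheaf at $\cO_\X$ to a line bundle. In particular, no extension of $\cP$ is a Fourier--Mukai kernel.
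\end{thmC}

We do not treat positive characteristic, whereas \cite{MRV3} allows ${\rm char}(k)>g$ for planar curves. Nor do we treat sheaves on $\X$ with other local invariants. Theorem C leaves open that particular unbalanced curves satisfy Theorem A.

\subsection{Sketch of the proof of Theorem A}

The overall strategy is Arinkin's \cite{Ar2}. He builds the kernel on a Hilbert scheme of points, using M.~Haiman's theorem \cite{Ha}, and descends it along the Abel map. We replace Haiman's theorem with the Procesi bundles of Bezrukavnikov--Kaledin \cite{BK} and I.~Losev \cite{Lo}. This associates to a sheaf $G$ on $\X$ a Cohen--Macaulay sheaf $Q^n(G)$ on the Hilbert scheme of an orbifold surface containing $\X$.

In \cite{Ar2,MRV3}, descent comes from a comparison with $\cP$ outside codimension two, which is not available here. We prove instead a reciprocity law $Q^n(I_W)\cong Q^m(I_Z)$ on a product of two Hilbert schemes (Proposition \ref{P:recip}), and descent follows from it.

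To prove that the transform is an equivalence, we deform $\X$ and study the kernel $\Psi$ of the composition with its adjoint. Arinkin's bound on supports shows that $\Psi[g]$ is a Cohen--Macaulay sheaf. As in \cite{MRV3}, no component of its support lies over the locus of reducible curves. For an integral curve, the fibres of $\Psi[g]$ are dual to spaces of homomorphisms, which we compute by the McKay equivalence (Proposition \ref{P:hom}). Combining a dimension estimate with the vanishing of such homomorphisms is in the spirit of \cite{BKR}. The McKay equivalence was also used by M.~Groechenig \cite{Gr} to prove autoduality for five families of parabolic Hitchin systems.

\subsection{Outline of the paper}

Section \ref{S:jac} constructs the compactified Jacobians and the deformation. Section \ref{S:hilb} concerns Hilbert schemes. The Poincar\'e sheaf is defined in Section \ref{S:def} and studied in Section \ref{S:prop}. Section \ref{S:proof} proves the main results.

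\subsection*{Notations}

For a connected reduced projective curve $X$, let $\gamma(X)$ be the number of its irreducible components. Let $\nu:X^\nu\to X$ be the normalization, $g^\nu(X)$ the sum of the genera of the components of $X^\nu$, and $\delta(X)$ the length of $\nu_*\cO_{X^\nu}/\cO_X$. Then
\begin{equation}\label{E:genus}
\delta(X)+g^\nu(X)=p_a(X)+\gamma(X)-1.
\end{equation}
Every map to a coarse space is denoted by $\pi$. The functor $\pi_*$ is exact, commutes with base change and preserves flatness over a base. Line bundles on a coarse space are identified with their pull-backs. When a base $B$ is fixed, products and symmetric powers are taken over $B$. We write $\Sigma_n$ for the symmetric group and $E^\vee=\SHom(E,\cO)$. All polarizations are general and of total degree $1-g$.

\section{Fine compactified Jacobians and their deformations}\label{S:jac}

\subsection{Fine compactified Jacobians}

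Let $B=\Spec R$ with $R=k[[t_1,\dots,t_s]]$, $s\ge0$. An \emph{orbifold surface} over $B$ is a Deligne--Mumford stack $\cS$, with coarse space $S$ projective over $B$, that is \'etale locally on $S$ of the form $[\bA^2/\Gamma]\times B$ with $\Gamma$ small. It is \emph{balanced} if all these groups lie in $\SL_2$. An \emph{embedded family} is a relative effective Cartier divisor $\cC\subset\cS$ with reduced and connected geometric fibres. Its coarse space $C\subset S$ is a flat family of reduced curves, say of arithmetic genus $g$.

Fix a sum $D$ of disjoint sections of $C\to B$ that lie in the smooth non-stacky locus and meet every component of the closed fibre. Then $\cO(1):=\cO_C(D)$ is ample.

A sheaf $M$ of finite length on a geometric fibre of $\cS$ is \emph{regular} if, at each stacky point, it is a multiple of the regular representation. In that case $\chi(M\otimes E)={\rm rk}(E)\,\chi(M)$ for every vector bundle $E$, and $\chi(M)=0$ only if $M=0$.

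\begin{lemma}\label{L:untw}
Let $\cC\subset\cS$ be an embedded family.
\begin{enumerate}[(i)]
\item In a flat family of rank-$1$ torsion-free sheaves on $\cC$, the untwisted locus is open and closed.
\item Let $F'\subset F$ be rank-$1$ torsion-free sheaves on a geometric fibre, with $F$ untwisted. Then $F'$ is untwisted if and only if $F/F'$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
At a stacky point of $\cS$ with group $\Gamma$, let $\tau(F)$ be the class of $F\lot_{k[[u,v]]}k$ in the representation ring of $\Gamma$. It is additive. It is locally constant in flat families, since these are perfect complexes on the surface. If $M$ has finite length, the character of $\tau(M)$ at $h\in\Gamma$ is $\det(1-h\,|\,\langle u,v\rangle)\,{\rm tr}(h\,|\,M)$. As $\Gamma$ is small, $\tau(M)=0$ exactly when $M$ is a multiple of the regular representation. So $F$ is untwisted if and only if $\tau(F)=\tau(\cO_\cC)$ at every stacky point, and both assertions follow.
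\end{proof}

\begin{fact}[Esteves, Melo--Rapagnetta--Viviani]\label{F:Esteves}
Let $C\to B$ be a flat projective deformation of a connected reduced curve $X$, with arbitrary singularities, and let $\q$ be a general polarization on $X$. The relative moduli scheme of simple rank-$1$ torsion-free sheaves has an open subscheme $\J_C(\q)$ that is projective over $B$ and carries a universal sheaf $\cI$. Its closed fibre is $\J_X(\q)$, and each of its geometric fibres is a fine compactified Jacobian. Every simple rank-$1$ torsion-free sheaf on $X$ is stable for some general polarization.
\end{fact}

\begin{proof}
See \cite{Es} and \cite[Fact 2.19, Thm.~5.4]{MRV1}.
\end{proof}

For an embedded family, define $\J_\cC(\q)$ as the functor over $\J_C(\q)$ of pairs consisting of a flat family $F$ of untwisted sheaves on $\cC$ and an isomorphism $\pi_*F\cong\cI$.

\begin{prop}\label{P:proj}
The functor $\J_\cC(\q)$ is a scheme, projective over $\J_C(\q)$. The map $\J_\cC(\q)\to\J_C(\q)$ is an isomorphism over the locus $J_C(\q)$ of line bundles.
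\end{prop}

\begin{proof}
The stack of coherent sheaves on $\cC$ is algebraic and our pairs have no automorphisms. So $\J_\cC(\q)$ is an algebraic space, locally of finite type.

Let $\cV$ be a vector bundle on $\cC$ that contains every irreducible representation at every stacky point, for instance a sum of tensor powers of $\Omega_{\cS/B}|_\cC$. Choose a map $\cO(-m)^{\oplus N}\to\cV$ that is surjective away from the stacky locus. It induces a fibrewise injective map
\[
F_\cV:=\pi_*\SHom(\cV,F)\longrightarrow\cI(m)^{\oplus N}.
\]
By Lemma \ref{L:untw}(ii), $F_\cV$ has the Hilbert polynomial of $\pi_*\cV^\vee$. Away from the stacky locus $F$ equals $\cI$, and $F$ is generated by $\cV\otimes\pi^*F_\cV$. Hence $F\mapsto F_\cV$ is a monomorphism into a relative Quot scheme of $\cI(m)^{\oplus N}$, which is projective over $\J_C(\q)$. It also follows that the sheaves $F$ are quotients, with fixed Hilbert polynomials, of a bounded family. So $\J_\cC(\q)$ is of finite type by \cite{OS}.

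We check the valuative criterion. Let $A$ be a discrete valuation ring over $\J_C(\q)$, and let $F$ be given on the generic fibre. Together, $F$ and $\cI$ define a sheaf on the complement of finitely many closed points of the Gorenstein surface $\cC_A$. Its reflexive extension is its unique extension that is flat with torsion-free closed fibre. This extension is untwisted by Lemma \ref{L:untw}(i). Its direct image is $\cI$, since both have depth two at closed points. The monomorphism is therefore proper, hence a closed immersion.

Finally, suppose that $\pi_*F$ is invertible. On each fibre, $\pi^*\pi_*F\to F$ is injective, and its cokernel is regular and has no invariants. So $\pi^*\pi_*F\cong F$.
\end{proof}

\subsection{A deformation of a balanced orbifold curve}

The inequality below is an equivariant form of the bound of Diaz--Harris \cite{DH}, and we adapt their argument with the conductor.

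\begin{prop}\label{P:defo}
Every balanced orbifold curve $\X$ is the closed fibre of an embedded family $\cC\subset\cS$, with $\cS$ balanced, such that every point $b\in B$ satisfies
\begin{equation}\label{E:delta}
\dim\cO_{B,b}\ \ge\ \delta(C_{\bar b}).
\end{equation}
In particular, the generic fibre of $C$ is smooth.
\end{prop}

\begin{proof}
Let $x$ run over the points of $X$ that are singular or stacky, and let $\chi_x$ be the character of $f_x$. Choose semi-invariants $g_{x,i}$ of character $\chi_x$ that span the $\chi_x$-part of $k[[u,v]]/(f_x,\partial_uf_x,\partial_vf_x)$. Put
\[
R=k[[\,t_{x,i}\,]],\qquad F_x=f_x+\sum_i t_{x,i}\,g_{x,i}.
\]
Then $(R[[u,v]]/F_x)^{\Gamma_x}$ is a flat deformation of $\widehat\cO_{X,x}$. A reduced projective curve has no local-to-global obstructions, and its formal deformations are effective. So these rings are the completed local rings of a flat projective deformation $C\subset\bP^N_B$ of $X$, with $N\ge3$.

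\smallskip
\underline{CLAIM 1:} $C$ is the coarse space of an embedded family, in a balanced orbifold surface, with local equations $F_x$.

Write $k[[u,v]]^{\Gamma_x}=k[[z_1,z_2,z_3]]/(\phi)$, with $\phi=z_3$ if $\Gamma_x$ is trivial. Two surjections from $R[[z_1,\dots,z_N]]$ onto $\widehat\cO_{C,x}$ differ by an automorphism. So there are formal coordinates on $\bP^N_B$ at $x$ in which the ideal $I$ of $C$ contains $\phi,z_4,\dots,z_N$, compatibly with the given presentation. Fix $l\gg0$. The module $I/I(z)^l$ is finite over $R$. By Serre vanishing, there are $N-2$ hypersurfaces of large degree containing $C$ whose equations at each $x$ are congruent to $\phi,z_4,\dots,z_N$ modulo $I(z)^l$. Choose them otherwise general, and let $S$ be their intersection.

By Bertini's theorem, the closed fibre of $S$ is a smooth surface away from $X$. It is also smooth along $X$ away from the points $x$, because $N-2$ general sections of a globally generated bundle of rank $N-1$ on a curve are everywhere independent.

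At $x$, let $\mathfrak j$ be the Jacobian ideal of the system $(\phi,z_4,\dots,z_N)$. Using the last $N-3$ equations as coordinates, we may eliminate $z_4,\dots,z_N$. Then $S$ is given in $R[[z_1,z_2,z_3]]$ by $\phi+e$, with $e\in \mathfrak j^2\,I(z)^2$. Tougeron's implicit function theorem \cite[Ch.~III]{Tou} gives $y_1,y_2,y_3\in I(z)^2$ with $\phi(z+y)=\phi(z)+e$. The substitution $z\mapsto z+y$ is the identity on $C$. It therefore identifies $\widehat\cO_{S,x}$ with $R[[u,v]]^{\Gamma_x}$, compatibly with the surjections onto $\widehat\cO_{C,x}$.

By Artin approximation, $S$ is \'etale locally of the form $\bA^2/\Gamma\times B$. Let $\cS$ be its canonical smooth stack, and let $\cC$ be the closure in $\cS$ of the part of $C$ lying in the non-stacky locus. This proves Claim 1. The closed fibre of $\cC$ has the same coarse space and the same completions as $\X$, so it is isomorphic to $\X$ by formal gluing \cite{HR}.

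\smallskip
\underline{CLAIM 2:} Inequality \eqref{E:delta} holds.

Let $\mathfrak p\subset R$ be the prime ideal of $b$ and let $\kappa=k(b)$. Put $A_x=(R[[u,v]]/F_x)\otimes_R\kappa$, with normalization $A_x^\nu$ and conductor $\mathfrak c_x$. Consider the map
\[
\bigoplus_{x,i}\kappa\,\frac{\partial}{\partial t_{x,i}}\longrightarrow\bigoplus_x(A_x/\mathfrak c_x)^{\chi_x},\qquad \xi\longmapsto(\xi F_x)_x .
\]
The conductor contains $\partial_uF_x$ and $\partial_vF_x$. So the map is surjective, by Nakayama's lemma and the choice of the $g_{x,i}$.

The vectors $\xi$ that kill $\mathfrak p$ form a subspace of codimension $\dim\cO_{B,b}$. Such a $\xi$ is a derivation of $\kappa$. Since the characteristic is zero and $A^\nu_x$ is regular, $\xi$ lifts near each singular point to a derivation $\tilde\xi$ of $A_x^\nu$. Differentiating $F_x=0$ gives
\[
\xi F_x=-\tilde\xi(u)\,\partial_uF_x-\tilde\xi(v)\,\partial_vF_x\in\mathfrak c_x .
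\]
Hence $\dim\cO_{B,b}\ge\sum_x\dim_\kappa(A_x/\mathfrak c_x)^{\chi_x}$.

The residue pairing identifies $(A_x/\mathfrak c_x)\,\frac{du\wedge dv}{dF_x}$ with the dual of $A_x^\nu/A_x$. The form $du\wedge dv$ is invariant, because $\Gamma_x\subset\SL_2$. So $(A_x/\mathfrak c_x)^{\chi_x}$ is dual to $(A^\nu_x/A_x)^{\Gamma_x}$. Every singular point of $C_b$ specializes to some $x$, so these dimensions add up to $\delta(C_{\bar b})$.
\end{proof}

\section{Punctual Hilbert schemes}\label{S:hilb}

Let $\cS$ be an orbifold surface over $B$. Let $H_n$ be the projective scheme \cite{OS} of finite closed substacks $Z$ of the fibres of $\cS$ such that $\cO_Z$ is regular and $\chi(\cO_Z)=n$. The cycle of $\pi_*\cO_Z$ defines the Hilbert--Chow morphism $\HC:H_n\to\Sym^nS$. A vector bundle $E$ on $\cS$ gives a vector bundle $E^{[n]}$ on $H_n$, with fibres $H^0(Z,E)$. For a line bundle $L$ on $S$, or on a closed subscheme of it, $L^{\boxtimes n}$ descends to the symmetric power. We write $\Nm(L)$ for its pull-back by $\HC$.

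\subsection{Punctual Hilbert schemes of orbifold surfaces}

In this subsection $\cS$ is balanced. Near a cycle $\sum n_ix_i$, and \'etale locally on $\Sym^nS$, the scheme $H_n$ is the product of $B$ and of the schemes $H_{n_i}$ of the local models $[\bA^2/\Gamma_{x_i}]$. We call this \emph{factorization}.

In the next two Facts we consider the local model $[\bA^2/\Gamma]$ with $\Gamma\subset\SL_2$. We put $\Gamma_n=\Gamma^n\rtimes\Sigma_n$, and we let $\cT$ be the globally generated bundle on $H_n$ with fibres $k[u,v]/I_Z$.

\begin{fact}[Nakajima, Brian\c con, Kapranov--Vasserot]\label{F:hilb}
The scheme $H_n$ is smooth and connected of dimension $2n$, and $\HC:H_n\to\bA^{2n}/\Gamma_n$ is a crepant resolution. Its fibre over the origin has dimension at most $n$, and dimension $n-1$ if $\Gamma$ is trivial. The surface $H_1$ is the minimal resolution of $\bA^2/\Gamma$, and $\cT$ is a tilting generator on it.
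\end{fact}

\begin{proof}
See \cite{Na,Ku}, \cite{Bri} and \cite{KV}.
\end{proof}

\begin{fact}[Haiman, Bezrukavnikov--Kaledin, Losev]\label{F:procesi}
There is a vector bundle $\E$ on $H_n$ which is a tilting generator, so that in particular $\Ext^{>0}(\E,\E)=0$, and which satisfies
\[
\End(\E)\cong k[\bA^{2n}]\rtimes\Gamma_n\ \text{ over }\bA^{2n}/\Gamma_n,\qquad \E^{\Gamma_n}\cong\cO,\qquad \E^{\Gamma_{n-1}}\cong\cT .
\]
\end{fact}

\begin{proof}
For trivial $\Gamma$ see \cite{Ha,BKR}. In general, tilting generators with this endomorphism algebra are constructed in \cite{BK}, and one with the last two properties is given by \cite[Thm.~1.2]{Lo}.
\end{proof}

We return to $\cS$. Let $H_n^\circ\subset H_n$ be the open set where $\HC(Z)$ contains at least $n-1$ distinct non-stacky points.

\begin{lemma}\label{L:dim}
\begin{enumerate}[(i)]
\item The complement of $H_n^\circ$ has codimension at least two.
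\item Let $Y$ be a curve, possibly non-reduced, in a geometric fibre of $S$. Then $\HC^{-1}(\Sym^nY)$ has dimension at most $n$. The locus in it where the cycle meets a given finite set of non-stacky points has dimension less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{F:hilb} and factorization, the fibre of $\HC$ over a cycle with exactly $l$ distinct non-stacky points has dimension at most $n-l$. Such cycles depend on $2l$ parameters in (i). In (ii) they depend on $l$ parameters, or on $l-1$ if they meet the given set.
\end{proof}

\begin{prop}\label{P:mckay}
There is an integral transform $Q$ from $\Sigma_n$-equivariant complexes on $\cS^n$ to complexes on $H_n$, defined after any base change, with the following properties.
\begin{enumerate}[(i)]
\item It is linear over $\Sym^nS$, is compatible with factorization, and takes vector bundles to vector bundles.
\item Over each geometric point of $B$ it is an equivalence.
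\item We have $Q(\cO)=\cO$. For a section $f$ of a line bundle $E$ on $\cS$, it takes the induced map $\bigoplus_ip_i^*E^\vee\to\cO$ to the map $(E^{[n]})^\vee\to\cO$ given by $f$.
\item For $n=1$, it takes the universal family of the sheaves $\cO_W$, $W\in H_1$, to the structure sheaf of the diagonal of $H_1\times H_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\E_n$ be the direct image on $H_n\times\cS^n$ of the structure sheaf of $(H_n^\circ\times_{\Sym^nS}\cS^n)_{\rm red}$. Its formation is compatible with factorization, by Lemma \ref{L:dim}(i). In the local model it is the reflexive hull of $\HC^*k[\bA^{2n}]$.

We claim that in the local model $\E_n\cong\E$. We have $H^0(\E)=\Hom(\E^{\Gamma_n},\E)=k[\bA^{2n}]$. The evaluation map $\HC^*k[\bA^{2n}]\to\E$ is generically an isomorphism, so it suffices to show that it is surjective on $H_n^\circ$. \'Etale locally on the target of $\HC$, the scheme $H_n^\circ$ is the product of a smooth scheme and the minimal resolution of $\bA^2/\Gamma$ or of $\bA^2/\{\pm1\}$. In the first case $\cT$ is a tilting generator there, by Fact \ref{F:hilb}. In the second case it is a sum of copies of $\cO$ and $\cO(1)$, so it is a tilting generator again. As $\cT$ is a summand of $\E$, the complex $R\Hom(\cT,\E)$ is concentrated in degree zero. Hence, locally on the target, $\E$ is a quotient of a sum of copies of $\cT$. Since $\cT$ is globally generated, the claim follows.

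So $\E_n$ is flat over $H_n$. Let $\E_n^*=\mathcal Ext^{2n}(\E_n,\omega_{\cS^n/B})$, which in a chart is its dual over $\cO_{H_n}$, and put
\[
Q(K)=\big(Rp_{1*}(\E_n^*\lot p_2^*K)\big)^{\Sigma_n}.
\]
Part (i) is now clear. In the local model $Q(K)=\E^\vee\lot_{k[\bA^{2n}]\rtimes\Gamma_n}K$, which is an equivalence. Being an equivalence is local on $\Sym^nS$, and (ii) follows.

If $K$ is a vector bundle, then $Q(K)^\vee=(p_{1*}(\E_n\otimes p_2^*K^\vee))^{\Sigma_n}$. So (iii) compares vector bundles, and it can be checked on $H_n^\circ$. Factorization leaves two cases: $n=1$, and $n=2$ with $\Gamma$ trivial. In both, $\E_n$ is the structure sheaf of the universal substack, and (iii) holds. Finally, the inverse of $Q$ has kernel $\E_n$, and for $n=1$ this gives (iv).
\end{proof}

\subsection{Punctual Hilbert schemes of orbifold curves}

Let $\cC\subset\cS$ be an embedded family, with $\cS$ not necessarily balanced. The subscheme $H_n(\cC)\subset H_n$ of those $Z$ contained in $\cC$ is the zero scheme of a section of the rank $n$ bundle $\cO(\cC)^{[n]}$. From now on, $I_Z$ denotes the ideal of $Z$ in $\cO_\cC$.

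Let $V=\J_\cC(\q)$, take $m\gg0$ and put $n=m\deg D$. Let $H_V\subset H_n(\cC)$ be the open set where $I_Z(m)\in V$. The \emph{Abel map} is
\[
a:H_V\longrightarrow V,\qquad Z\longmapsto I_Z(m).
\]

\begin{prop}\label{P:abel}
\begin{enumerate}[(i)]
\item The map $a$ is smooth and surjective of relative dimension $n-g$. After any base change $T\to V$, pull-back along $a$ is fully faithful on quasi-coherent sheaves. A sheaf on $H_V\times_VT$ is a pull-back if it becomes one after a smooth surjective base change $T'\to T$.
\item On any open subset of $H_V$ where $H_n$ is smooth of relative dimension $2n$ and $H_n(\cC)$ has fibres of dimension $n$, we have
\begin{equation}\label{E:omega}
a^*\omega_{V/B}\cong\omega_{H_n/B}\otimes\det\cO(\cC)^{[n]}\otimes\big(\det\omega_{\cS/B}(\cC)^{[n]}\big)^{-1}.
\end{equation}
\item If $\cS$ is balanced, then $V\to B$ is a flat local complete intersection morphism of relative dimension $g$, and $\omega_{V/B}\cong\cO_V$.
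\end{enumerate}
\end{prop}

\begin{proof}
(i) For $m\gg0$ the spaces $\Hom(F,\cO(m))$, $F\in V$, form a vector bundle, and $H^1(F^\vee(m))=0$. By Lemma \ref{L:untw}(ii), $H_V$ is the locus of injective maps in its projectivization. Duality on the Gorenstein curve $\cC$ gives
\begin{equation}\label{E:dual}
H^0(I_Z^\vee/\cO_\cC)=H^0(Z,\omega_{\cC/B})^* ,
\end{equation}
so the vector bundle has rank $n+1-g$. A map is non-injective exactly when it vanishes on a component of the curve. This is a linear condition whose codimension tends to infinity with $m$. So the complement of $H_V$ has codimension at least two in each fibre. It follows that $E\to a_*a^*E$ is an isomorphism for every quasi-coherent $E$, after any base change. Hence $a^*$ is fully faithful, and $E'$ is a pull-back exactly when $a^*a_*E'\to E'$ is an isomorphism. This last condition can be tested after a faithfully flat base change.

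(ii) Adjunction gives $\omega_{H_V/B}=\omega_{H_n/B}\otimes\det\cO(\cC)^{[n]}$. The Euler sequence and \eqref{E:dual} give $\omega_{H_V/V}=\det\omega_{\cS/B}(\cC)^{[n]}$, because line bundles on $B$ are trivial.

(iii) By Fact \ref{F:hilb} and Lemma \ref{L:dim}(ii), $H_n(\cC)$ is a flat local complete intersection of relative dimension $n$. By (i), the same holds for $V$ with $g$ in place of $n$. The line bundle $\omega_{\cS/B}$ is pulled back from $S$, so the product of the last two factors in \eqref{E:omega} is $\Nm(\omega_{S/B})^{-1}$. The first factor is $\Nm(\omega_{S/B})$, because $\HC$ is crepant. So $a^*\omega_{V/B}$ is trivial, and $\omega_{V/B}$ is trivial by (i).
\end{proof}

\begin{remark}\label{R:Kodaira}
Let $X$ be a fibre of a Weierstrass elliptic surface with Du Val singularities. Then $\omega_\X$ is trivial, and the proof of (i) works with $m=n=1$. So $\J_\X=H_1(\X)$ is the total transform of $X$ in the minimal resolution, that is, the corresponding Kodaira fibre with its multiplicities.
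\end{remark}

\section{Definition of the Poincar\'e sheaf}\label{S:def}

In this section and the next, $\cC$ is an embedded family in a balanced orbifold surface, $U=\J_\cC(\q)$ and $V=\J_\cC(\q')$. We fix one $m\gg0$ for both, and we denote both Abel maps by $a$.

\subsection{The Poincar\'e line bundle}\label{S:linebundle}

Let $\mathcal D$ be the determinant of cohomology. For $F\in U$ and a line bundle $L$ of degree zero on $C$, both varying in families, put
\begin{equation}\label{E:P}
\cP(F,L)=\mathcal D(\pi_*F\otimes L)^{-1}\otimes\mathcal D(\pi_*F)\otimes\mathcal D(L).
\end{equation}
This is the formula of \cite{Ar2,MRV3}, applied to $\pi_*F$. For a family $G$ of rank-$1$ torsion-free sheaves, let $G_D$ be the tensor product of the restrictions of $G$ to the sections that make up $D$. Additivity of $\mathcal D$ gives
\begin{equation}\label{E:PZ}
\cP(I_Z(m),L)\cong\Nm(L)\otimes L_D^{-m}.
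\end{equation}

\subsection{The sheaves $Q^n(G)$}

For a flat family $G$ of pure one-dimensional sheaves on $\cS$, parametrized by a $B$-scheme $T$, put $Q^n(G)=Q(G^{\boxtimes n})$. When there are no stacky points, this is Arinkin's construction \cite[\S4]{Ar2}.

\begin{lemma}\label{L:Q}
\begin{enumerate}[(i)]
\item $Q^n(G)$ is a sheaf on $H_n\times T$, flat over $T$ and compatible with base change. Its fibres are Cohen--Macaulay of pure dimension $n$.
\item $Q^n(\cO_\cC)=\cO_{H_n(\cC)}$, for any relative effective Cartier divisor $\cC$.
\item If $G$ is a sheaf on $\cC\times T$ and $L$ is a line bundle on $C\times T$, then $Q^n(G\otimes L)=Q^n(G)\otimes\Nm(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $G$ has a resolution of length one by vector bundles. So $Q^n(G)$ is represented by a complex of vector bundles in degrees $[-n,0]$. On each fibre its cohomology is supported in codimension at least $n$, by Lemma \ref{L:dim}(ii). By the acyclicity lemma it is, on each fibre, a resolution of a Cohen--Macaulay sheaf of codimension $n$. This proves (i). For (ii), apply Proposition \ref{P:mckay}(iii) to the presentation
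\[
\textstyle\bigoplus_ip_i^*\cO(-\cC)\to\cO\to\cO_\cC^{\boxtimes n}\to0 .
\]
Part (iii) follows from linearity over the symmetric power.
\end{proof}

The next result replaces the comparison with $\cP$ made in \cite{Ar2,MRV3}.

\begin{prop}[Reciprocity]\label{P:recip}
Let $Z\in H_n(\cC)$ and $W\in H_l(\cC)$ be the universal substacks. The sheaf $Q^n(I_W)$ on $H_n\times H_l(\cC)$ and the sheaf $Q^l(I_Z)$ on $H_n(\cC)\times H_l$ are both supported scheme-theoretically on $H_n(\cC)\times H_l(\cC)$, and they are isomorphic.
\end{prop}

\begin{proof}
We first let the equation of $\cC$ vary. Let $\cS'\subset\cS$ be the preimage of an affine open subset of $S$, and consider only those $Z$ and $W$ that lie in $\cS'$. These open sets cover $H_n\times H_l$. Choose finitely many sections of $\cO(\cC)|_{\cS'}$ that include the equation of $\cC$ and span $H^0(Z,\cO(\cC))$ and $H^0(W,\cO(\cC))$ for all such $Z$ and $W$. Let $A$ be the smooth $B$-scheme of those linear combinations that define a divisor, and let $\cC'\subset\cS'\times A$ be the universal divisor. The equation of $\cC$ is a section $B\to A$. Put
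\[
T=H_n(\cC')\times_AH_l(\cC').
\]
By Lemma \ref{L:dim}(ii), both factors are flat local complete intersections over $A$. They are also open in vector bundles over open subsets of $H_n$ and $H_l$, respectively. So $T$ is Cohen--Macaulay, and it is flat over $H_n$ and over $H_l$.

By Lemma \ref{L:Q}, which is local on $S$, the inclusion $I_W\subset\cO_{\cC'}$ induces a map
\begin{equation}\label{E:incl}
Q^n(I_W)\longrightarrow\cO_T
\end{equation}
of Cohen--Macaulay sheaves of codimension $n$ on $H_n\times H_l(\cC')$. It is an isomorphism wherever $Z$ and $W$ are disjoint.

\smallskip
\underline{CLAIM 1:} The map \eqref{E:incl} is injective.

By flatness, an associated point $(Z,W)$ of $Q^n(I_W)$ lies over a generic point of $H_l(\cC')$. So $W$ contains no stacky point. Moreover $Z$ is the generic point of an $n$-dimensional component of the support in its fibre. By Lemma \ref{L:dim}(ii), $Z$ is disjoint from $W$, and Claim 1 follows.

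\smallskip
So $Q^n(I_W)$ is a maximal Cohen--Macaulay ideal of $\cO_T$. By symmetry, so is $Q^l(I_Z)$.

\smallskip
\underline{CLAIM 2:} These two ideals are equal.

Both satisfy Serre's condition $S_2$, so it suffices to compare them at a point $(Z,W)\in T$ of codimension at most one.

Suppose that $\HC(Z)$ has a multiple point. Then $Z$ has codimension exactly one in $H_n$, so it contains no stacky point by Lemma \ref{L:dim}(i). Also $W$ is generic in its fibre of $T\to H_n(\cC')$. By Lemma \ref{L:dim}(ii), $W$ is disjoint from $Z$, and both ideals are the unit ideal. The same holds if $\HC(W)$ has a multiple point.

Otherwise both cycles are multiplicity free, and factorization reduces us to $n=l=1$. Apply $Q$ to the sequence $0\to I_W\to\cO_{\cC'}\to\cO_W\to0$. By Proposition \ref{P:mckay}(iv), $Q^1(I_W)$ is the ideal of the diagonal in $H_1(\cC')\times_AH_1(\cC')$. This ideal is symmetric, which proves Claim 2.

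\smallskip
Pulling back along $B\to A$, we obtain the assertion on supports and an isomorphism $Q^n(I_W)\cong Q^l(I_Z)$ over the chosen open set. Over $A$, this isomorphism is the only one compatible with the injections into $\cO_T$. It is therefore unchanged when we shrink $\cS'$ or add further sections. So the local isomorphisms agree on overlaps and glue.
\end{proof}

\subsection{Descent}

Let $\cG$ be a universal sheaf on $\cC\times V$, and recall that $n=m\deg D$. The sheaf $Q^n(\cG)\otimes\cG_D^{-m}$ does not change when $\cG$ is twisted by a line bundle on $V$.

\begin{thm}\label{T:Poinc}
There is a coherent sheaf $\Pb$ on $U\times V$ such that
\begin{equation}\label{E:Pbar}
(a\times{\rm id})^*\Pb\cong Q^n(\cG)\otimes\cG_D^{-m}\qquad\text{on }H_U\times V,
\end{equation}
and such that the same formula holds with the roles of $U$ and $V$ exchanged. It is flat over $U$ and over $V$, with maximal Cohen--Macaulay fibres.
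\end{thm}

\begin{proof}
Pull the right-hand side of \eqref{E:Pbar} back along $a:H_V\to V$, so that $\cG$ may be replaced with $I_W(m)$. For a section $p$ of $D$, both $p^*I_W$ and $\Nm(\cO(p))^{-1}$ are the inverse of the determinant of cohomology of $\cO_W\lot\cO_p$. Hence $(I_W)_D^{-1}\cong\Nm(\cO(1))$. By Lemma \ref{L:Q}(iii), the pull-back is
\[
Q^n(I_W)\otimes\big(\Nm(\cO(m))\boxtimes\Nm(\cO(m))\big).
\]
By Proposition \ref{P:recip}, this sheaf is supported on $H_n(\cC)\times H_V$. So the right-hand side of \eqref{E:Pbar} does define a sheaf on $H_U\times V$. By the same proposition, the displayed sheaf is symmetric in $Z$ and $W$. On $H_U\times H_V$ it is therefore also the pull-back of the analogous sheaf on $U\times H_V$.

Proposition \ref{P:abel}(i) now shows that $Q^n(\cG)\otimes\cG_D^{-m}$ descends to a sheaf $\Pb$ on $U\times V$, and that $\Pb$ satisfies the exchanged formula. The last assertion follows from the two formulas and Lemma \ref{L:Q}(i), because $a$ is smooth and surjective.
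\end{proof}

Since $U$ and $V$ are flat and Gorenstein over $B$, the dual $\Pb^\vee$ is also flat over both factors with maximal Cohen--Macaulay fibres. Its formation commutes with restriction to fibres; see \cite[Lemma 2.1]{Ar2}.

\section{Properties of the Poincar\'e sheaf}\label{S:prop}

Let $J(C)$ be the relative generalized Jacobian. It acts on $U$ and $V$ by tensor product.

\begin{prop}\label{P:basic}
\begin{enumerate}[(i)]
\item $\Pb$ restricts to $\cP$ on $U\times J_C(\q')$, and symmetrically on $J_C(\q)\times V$.
\item On $U\times V\times J(C)$ we have $\Pb(F,G\otimes L)\cong\Pb(F,G)\otimes\cP(F,L)$.
\item If the closed fibre of $\cC$ has no stacky points, then $\Pb$ restricts on it to the Poincar\'e sheaf of \cite{MRV3}.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{P:abel}(i) we may pull back along $a\times{\rm id}$. Then (i) and (ii) follow from \eqref{E:PZ}, \eqref{E:Pbar} and Lemma \ref{L:Q}(ii),(iii).

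For (iii), the same computation identifies the two pull-backs on the set of pairs $(Z,G)$ such that $G$ is invertible along $Z$. Outside this set, $Z$ meets the singular locus and $G$ is not invertible. Line bundles are dense in the planar case \cite[Thm.~A]{MRV1}, so the complement has codimension at least two. Both sheaves are maximal Cohen--Macaulay, hence they agree.
\end{proof}

For the rest of this section we work over a geometric point $\bar b$ of $B$ with uncountable residue field. For $F\in U_{\bar b}$, let $\Pb_F$ be the corresponding sheaf on $V_{\bar b}$. The next argument is Arinkin's \cite{Ar1}, \cite[\S7]{Ar2}.

\begin{prop}\label{P:support}
Let $Y\subset U_{\bar b}\times U_{\bar b}$ be a closed subset such that $R\Gamma(V_{\bar b},\Pb_{F_1}^\vee\lot\Pb_{F_2})\neq0$ for all $(F_1,F_2)\in Y$. Then $\codim Y\ge g^\nu(C_{\bar b})$.
\end{prop}

\begin{proof}
Put $J=J(C_{\bar b})$ and $J^\nu=J(C_{\bar b}^\nu)$, and write $\cP_F$ for the line bundle $\cP(F,-)$ on $J$. Let $(F_1,F_2)\in Y$, and let $N$ be a non-zero cohomology group of the complex in the statement. It is finite dimensional. By Proposition \ref{P:basic}(ii), the automorphism $(G,L)\mapsto(G\otimes L,L)$ of $V_{\bar b}\times J$ yields
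\[
N\otimes\cO_J\cong N\otimes\cP_{F_1}^{-1}\otimes\cP_{F_2}.
\]
Taking determinants, we see that $\cP_{F_1}^{-1}\otimes\cP_{F_2}$ is torsion in $\Pic(J)$.

Now fix any pair $(F_1,F_2)$, and put $Y'=\{M\in J:(F_1\otimes M,F_2)\in Y\}$. Representing $M$ by a divisor in the smooth non-stacky locus, we get $\cP_{F_1\otimes M}\cong\cP_{F_1}\otimes\cP_M$. Moreover $\cP_M$ is the pull-back of the line bundle on $J^\nu$ that corresponds to $\nu^*M$ under the autoduality of $J^\nu$. The kernel of $\Pic(J^\nu)\to\Pic(J)$ is countable, being a quotient of the character group of $\ker(J\to J^\nu)$. Hence the image of $Y'$ in $J^\nu$ is countable. It is also constructible, so it is finite, and $Y'$ has codimension at least $\dim J^\nu=g^\nu(C_{\bar b})$ in $J$.

The map $(M,F_1,F_2)\mapsto(F_1\otimes M,F_2)$ is smooth and surjective, so the same bound holds for $Y$.
\end{proof}

\begin{prop}\label{P:hom}
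Assume that $C_{\bar b}$ is integral. If $F_1,F_2\in U_{\bar b}$ are not isomorphic, then $\Hom(\Pb_{F_2},\Pb_{F_1})=0$.
\end{prop}

\begin{proof}
On an integral curve stability is automatic, so the Abel map to $V_{\bar b}$ is defined on the whole of $H_n(\cC_{\bar b})$. By Theorem \ref{T:Poinc} we then have $a^*\Pb_{F_i}\cong Q^n(F_i)$ as sheaves on the Hilbert scheme of $\cS_{\bar b}$. Propositions \ref{P:abel}(i) and \ref{P:mckay}(ii) give
\[
\Hom(\Pb_{F_2},\Pb_{F_1})=\Hom(F_2^{\boxtimes n},F_1^{\boxtimes n})^{\Sigma_n}=\Sym^n\Hom(F_2,F_1).
\]
A non-zero map $F_2\to F_1$ is injective. Its cokernel is regular by Lemma \ref{L:untw}(ii) and has Euler characteristic zero, so it vanishes.
\end{proof}

\section{Proof of the main results}\label{S:proof}

Let $\X$ be a balanced orbifold curve and let $\cC\subset\cS$ be the family of Proposition \ref{P:defo}. With $U$, $V$ and $\Pb$ as above, and with $p_{ij}$ the projections of $U\times V\times U$, put
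\[
\Psi=Rp_{13*}\big(p_{12}^*\Pb^\vee\lot p_{23}^*\Pb\big).
\]
Over the generic point $\eta$ of $B$ the curve $C_\eta$ is smooth. By Propositions \ref{P:proj} and \ref{P:basic}(i), $U_\eta=V_\eta$ is its Jacobian and $\Pb_\eta$ is the usual Poincar\'e bundle.

\begin{thm}\label{T:psi}
We have $\Psi[g]\cong\cO_\Delta$, where $\Delta\subset U\times U$ is the diagonal.
\end{thm}

\begin{proof}
\underline{CLAIM 1:} If $y\in\supp\Psi$ lies over $b\in B$, then $\dim\cO_{U\times U,y}\ge g+\gamma(C_{\bar b})-1$.

By base change, the derived fibre of $\Psi$ at a geometric point $(F_1,F_2)$ is $R\Gamma(V_{\bar b},\Pb_{F_1}^\vee\lot\Pb_{F_2})$. By Proposition \ref{P:support}, $y$ has codimension at least $g^\nu(C_{\bar b})$ in its fibre. The scheme $U\times U$ is flat over $B$, so Claim 1 follows from \eqref{E:delta} and \eqref{E:genus}.

\smallskip
\underline{CLAIM 2:} $\Psi[g]$ is a Cohen--Macaulay sheaf of pure codimension $g$.

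The tensor product in the definition of $\Psi$ is a sheaf, flat over $V$. Its fibres over $V$ are external products of maximal Cohen--Macaulay sheaves. So it is maximal Cohen--Macaulay, and its dual is obtained by exchanging the two copies of $U$. In particular $\Psi$ lies in degrees $[0,g]$. Since $\omega_{V/B}$ is trivial, Grothendieck duality gives
\begin{equation}\label{E:selfdual}
R\SHom(\Psi[g],\cO_{U\times U})\cong\sigma^*\Psi ,
\end{equation}
where $\sigma$ exchanges the factors. The complex $\Psi[g]$ lies in degrees $\le0$, and it is supported in codimension $\ge g$ by Claim 1. As $U\times U$ is Gorenstein, the left-hand side of \eqref{E:selfdual} lies in degrees $\ge g$. Hence $\Psi[g]$ is a sheaf. By \eqref{E:selfdual} again, its derived dual is concentrated in degree $g$. This proves Claim 2.

\smallskip
By Claim 2, base change and Serre duality, the ordinary fibre of the sheaf $\Psi[g]$ at $(F_1,F_2)$ is
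\begin{equation}\label{E:fibre}
H^g\big(V_{\bar b},\Pb_{F_1}^\vee\otimes\Pb_{F_2}\big)=\Hom(\Pb_{F_2},\Pb_{F_1})^* .
\end{equation}

\underline{CLAIM 3:} Every associated point of $\Psi[g]$ lies over $\eta$.

Let $y$ be an associated point, lying over $b$. It has codimension $g$ by Claim 2, so $C_{\bar b}$ is integral by Claim 1. By \eqref{E:fibre} and Proposition \ref{P:hom}, $y$ lies in $\Delta$. Having codimension $g$, it is a generic point of $\Delta$. Since $\Delta\cong U$ is flat over $B$, we get $b=\eta$.

\smallskip
The evaluation $\Pb^\vee\otimes\Pb\to\cO$ and the trace map of $V\to B$ define a morphism $\vartheta:\Psi[g]\to\cO_\Delta$. Over $\eta$ it is an isomorphism, by Mukai's theorem \cite[Thm.~2.2]{Mu}. So it is injective by Claim 3.

Under \eqref{E:fibre}, the fibre of $\vartheta$ at $(F,F)$ is dual to the inclusion of the scalars in $\End(\Pb_F)$. The support of $\Pb$ contains the generic fibre, which is dense, so $\Pb_F\ne0$. Hence $\vartheta$ is surjective.
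\end{proof}

\begin{proof}[Proof of Theorem A]
Apart from connectedness, part (i) follows from Propositions \ref{P:proj} and \ref{P:abel}(iii). The scheme $U$ is flat and projective over the regular scheme $B$, and its generic fibre is an abelian variety. So its closed fibre is non-empty and connected.

For (ii), restrict the sheaf of Theorem \ref{T:Poinc} to the closed fibre and apply Proposition \ref{P:basic}(i).

For (iii), restrict the isomorphism of Theorem \ref{T:psi} to the closed fibre. All the schemes and kernels involved are flat over $B$. So the kernel of $\Phi^{\Pb^\vee[g]}\circ\Phi^{\Pb}$ is the structure sheaf of the diagonal of $\J_\X(\q)$. Theorem \ref{T:Poinc} is symmetric in $U$ and $V$, so the same holds for the other composition. Both kernels are coherent and flat over both factors, and both factors are projective. Hence the two transforms preserve boundedness and coherence.
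\end{proof}

\begin{proof}[Proof of Corollary B]
By Fact \ref{F:Esteves}, we can choose $\q'$ so that $\cO_X$ is $\q'$-stable. Then $J(X)$ is a smooth open subset of $\J_\X(\q')$. The equivalence of Theorem A, taken from $\J_\X(\q')$ to $\J_\X(\q)$, sends the skyscraper sheaf $k(L)$ to $\cP(-,L)$. So the map $L\mapsto\cP(-,L)$, which is a homomorphism by Proposition \ref{P:basic}, is injective. Moreover
\[
H^1(\J_\X(\q),\cO)=\Ext^1\big(k(\cO_X),k(\cO_X)\big)
\]
has dimension $g$. In characteristic zero, an injective homomorphism of connected algebraic groups of the same dimension is an isomorphism.
\end{proof}

Theorem C rests on the following standard obstruction.

\begin{lemma}\label{L:serre}
Let $M$ be a projective scheme that is smooth of dimension $g$ at a closed point $y$. Suppose that a $k$-linear exact autoequivalence of $D^b_{\rm coh}(M)$ sends $k(y)$ to a line bundle $L$. Then $M$ is Gorenstein of pure dimension $g$, and $\omega_M\cong\cO_M$.
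\end{lemma}

\begin{proof}
Let $\omega^\bullet$ be the dualizing complex. For a perfect complex $E$, the functor $\Hom(E,-)^*$ is represented by $E\otimes\omega^\bullet$. So the autoequivalence sends $k(y)\otimes\omega^\bullet=k(y)[g]$ to $L\otimes\omega^\bullet$. Therefore $\omega^\bullet\cong\cO_M[g]$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Resolve all the singular points of $\bP^2/\Gamma$ except the image $x$ of the origin. Call the resulting surface $S$, and let $\cS$ be its canonical stack. By \cite{Is}, $H_1$ is the minimal resolution of $S$. Since $x$ is not a Du Val point, some exceptional curve $E\subset H_1$ has $\deg(\omega_{H_1}|_E)>0$.

Let $L$ be a sufficiently ample line bundle on $S$. Let $\X$ be the divisor of a general section of $\omega_\cS^{-1}\otimes L$ whose local equation at $x$ lies in $(u,v)^{|\Gamma|}$. It is integral by Bertini's theorem. An ideal of colength $|\Gamma|$ supported at the origin contains $(u,v)^{|\Gamma|}$, so $E\subset H_1(\X)$.

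Suppose that an autoequivalence as in the statement exists. By Proposition \ref{P:proj} and Lemma \ref{L:serre}, $\J_\X$ has pure dimension $g$ and trivial dualizing sheaf. By Proposition \ref{P:abel}(i), $H_n(\X)$ then has pure dimension $n$.

Embed $E$ in $H_n(\X)$ by adding $n-1$ fixed distinct non-stacky points of $\X$. Along this curve, $H_n$ is \'etale locally a product of $n$ copies of $H_1$. So \eqref{E:omega} applies, and we compute the degrees of its three factors on $E$.
\begin{itemize}
\item The first factor has degree $\deg(\omega_{H_1}|_E)>0$.
\item The second has degree $\ge0$, because $\cO(\X)^{[1]}|_E$ is generated by the sections of $\cO(\X)$ near $x$.
\item The third has degree $0$, because $\omega_\cS(\X)=L$ is trivial near $x$.
\end{itemize}
Hence $a^*\omega_{\J_\X}$ has positive degree on $E$, which is a contradiction.
\end{proof}

\begin{remark}
Lemma \ref{L:serre} also shows that \cite[Thm.~A]{MRV3} cannot hold word for word for all reduced curves. Let $X$ be obtained from $\bP^1$ by gluing four points transversally, so that $g=3$. General two-dimensional subspaces of the sum of the four fibres of a line bundle on $\bP^1$ define pairwise non-isomorphic rank-$1$ torsion-free sheaves on $X$. Thus $\dim\J_X\ge4>g$.
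\end{remark}

\end{document}
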